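\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\pr{\text{pr}}
\def\var{\text{var}}
\def\d{\,\text{d}}
\def\i{\text{i}}

\title{\bf Exact confidence intervals for binary experimental data\\ from few randomization tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a completely randomized experiment with $N$ units and a binary outcome, the exact interval of Rigdon and Hudgens is defined by testing every table of potential outcomes that is compatible with the data. The best available algorithms need $O(N\log N)$ tests when the arms are equal and the equivalent of $O(N^2)$ otherwise. We show that, at any fixed confidence level, the same interval can be computed with a bounded number of tests under equal allocation, with $O(\log^2N)$ tests under any other fixed allocation ratio, and with $O(N)$ tests whenever the treated fraction stays away from zero and one. The main step is to prove that reducing the number of harmed units raises the exact $P$-value, apart from a small set of tables that can be listed. We also compute the Monte Carlo version of the interval at the cost of $O(N)$ tests for every allocation and level.

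\bigskip
\noindent{\bfseries Keywords}: Average causal effect; Completely randomized experiment; Computational complexity; Randomization test; Sensitivity analysis; Unequal allocation.
\end{abstract}

\section{Introduction}

A two-arm experiment with a binary outcome produces four counts, from which one usually wants a confidence interval for the average causal effect. \citet{rh} obtained one whose coverage is guaranteed by the randomization alone; see also \citet{chiba}. They list the tables of potential outcomes that could have produced the data, test each, and keep the effects of those that survive. The difficulty is that there can be of order $N^3$ such tables.

In this paper we ask how many of the tests are needed. Our starting point is the analysis of \citet{dm}, who, like \citet{copas}, treat the experiment as a draw from an urn with four types of units. They index the association between the potential outcomes by the number of harmed units, show that the variance of the difference in means falls as this number grows, and describe the region of tables with positive likelihood. This suggests testing only the tables with the fewest harmed units. For exact $P$-values the suggestion can fail, and our task is to locate the failures.

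Several authors have shortened the search. \citet{ld} reduced it to $O(N^2)$ tests, with a proof that the interval is unchanged when the arms are equal. \citet{acl} reached $O(N\log N)$ tests for equal arms through a monotonicity property of the $P$-value. That property is lost with unequal arms, where they obtained the equivalent of $O(N^2)$ Monte Carlo tests by reusing draws. \citet{zhang} showed that $O(\log N)$ tests suffice for balanced Bernoulli and matched-pairs designs. That paper records the two bounds of \citet{acl} as the best known for complete randomization, and describes the gap as a separation between the designs. \citet{sdt} showed that with equal arms one Fisher test is valid for a zero average effect, but this concerns a single hypothesis and a different $P$-value. Two questions thus remain. Does balanced complete randomization really need more tests than the other balanced designs? Can the quadratic bound be broken without balance?

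We answer both at every fixed confidence level. After Section~\ref{sec:notation} sets out the problem, Section~\ref{sec:balance} shows that with equal arms the number of tests need not grow with $N$ at all. Section~\ref{sec:unbalance} drops balance and obtains $O(\log^2N)$ tests for a fixed ratio such as two to one, and $O(N)$ tests in general. Section~\ref{sec:mc} gives a Monte Carlo algorithm that is uniform in the allocation and the level. Section~\ref{sec:illustration} works through two examples and Section~\ref{sec:discussion} concludes. The Appendix contains the proofs.

\section{Science Tables, Observed Data, and Exact Intervals}
\label{sec:notation}

Unit $i$ has fixed binary potential outcomes $Y_i(1)$ and $Y_i(0)$, and is of type $jk$ if $(Y_i(1),Y_i(0))=(j,k)$. The Science Table $v=(N_{11},N_{10},N_{01},N_{00})$ counts the four types. A uniformly random set of $N_1$ units is treated, $W_i$ indicates treatment, and $p=N_1/N=1-q$ lies in $(0,1)$. We write
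\[
\theta=N_{10}-N_{01},\qquad S=N_{11}+N_{01},
\]
so that $\theta/N$ is the average causal effect and $(S,\theta,N_{01})$ determines the table.

Let $n_{jk}$ be the number of units with assignment $j$ and observed outcome $k$, and let $n_+=n_{11}+n_{01}$. The difference in means, multiplied by $N$, is $\widehat\theta=n_{11}/p-n_{01}/q$. Give type $jk$ the score $r_{jk}=qj+pk$, so that the four scores are $1,q,p,0$, and let $r_i$ be the score of unit $i$. Then $pq$ times the error of this estimator is $D=\sum_i(W_i-p)r_i$, and the $P$-value of a table is
\[
P(v)=\pr_v(|D|\ge t),\qquad t=t_\theta=pq\,|\widehat\theta-\theta| .
\]
Here $t$ is held at its observed value. A \emph{test} is one evaluation of $P(v)$.

A table is \emph{compatible} if it could have produced the data. Compatible tables give $N+1$ consecutive values of $\theta$. The confidence set $\mathcal C_\alpha$ consists of those $\theta$ for which some compatible table has $P(v)\ge\alpha$. The Rigdon--Hudgens interval is the convex hull of $\mathcal C_\alpha/N$.

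The mean score is $\bar r=(S+q\theta)/N$, and $\var(D)=N\sigma^2/(N-1)$, where
\begin{equation}\label{eq:var}
\sigma^2=\sigma^2(v)=pq\sum_i(r_i-\bar r)^2
=pq\left\{S+q^2\theta-\frac{(S+q\theta)^2}{N}-2pqN_{01}\right\}.
\end{equation}
This is the variance formula of \citet{dm} in other coordinates. Adding $e_0=(1,-1,-1,1)$ to $v$, which we call a \emph{switch}, keeps $S$ and $\theta$, removes one harmed unit, and raises $\sigma^2$. The next proposition says how far one can switch. It restates the feasible region of \citet{ld} and \citet{dm}.

\begin{prop}\label{p:region}
A compatible table with given $(S,\theta)$ exists if and only if $n_{01}\le S\le N-n_{00}$ and $n_{11}\le S+\theta\le N-n_{10}$. The compatible values of $N_{01}$ are then consecutive integers, the least being
\begin{equation}\label{eq:frontier}
\max(0,\,-\theta,\,S-n_+,\,n_+-\theta-S).
\end{equation}
Every compatible table has $n_+-N_{10}-N_{01}\le N_{11}\le n_+$.
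\end{prop}

For fixed $\theta$, we call the tables attaining \eqref{eq:frontier} the \emph{frontier}. It has at most three straight \emph{edges}, shown in Table~\ref{tb:edges}. Along an edge, $\sigma^2$ is a concave quadratic in $S$ that peaks at $S^*=Nr^*-q\theta$, where $r^*=\sum_je_jr_j^2/2$ and $j$ runs over the types. Hence $\sigma_\theta$, the largest $\sigma$ among compatible tables with effect $\theta$, takes $O(1)$ arithmetic operations to find.

\begin{table}[ht]
\centering
\caption{The edges of the frontier. The direction $e$ is the change in $v$ when $S$ increases by one.}\label{tb:edges}
\begin{tabular}{lccc}
\hline
edge & range of $S$ & $e$ & $r^*$\\
\hline
left & $S\le n_+-\max(\theta,0)$ & $(2,-1,-1,0)$ & $1/2+pq$\\
middle & between the other two & $(1,0,0,-1)$ & $1/2$\\
right & $S\ge n_++\max(-\theta,0)$ & $(0,1,1,-2)$ & $1/2-pq$\\
\hline
\end{tabular}
\end{table}

Sections~\ref{sec:balance} and~\ref{sec:unbalance} use the following condition.

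\begin{assumption}\label{a:overlap}
The level $\alpha\in(0,1)$ is fixed, and $\eta\le p\le1-\eta$ for a fixed $\eta>0$.
\end{assumption}

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $\alpha$ and $\eta$. In particular, all bounds hold for every data set. We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $z=\Phi^{-1}(1-\alpha/2)$.

\section{Computation Under Balance}
\label{sec:balance}

We introduce the algorithm for equal arms, although its first two ingredients need only Assumption~\ref{a:overlap}. Maximizing the variance over compatible tables is a familiar basis for approximate inference \citep{fogarty}. Combined with a bound on the approximation error, it shows that most exact tests have a foregone conclusion.

\begin{prop}\label{p:screen}
There is a constant $A$ such that $P(v)\ge\alpha$ if $t\le z\sigma(v)-A$, and $P(v)<\alpha$ if $t>z\sigma(v)+A$. Moreover, at most $C$ values of $\theta$ satisfy $|t_\theta-z\sigma_\theta|\le A$.
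\end{prop}

We call these values of $\theta$ \emph{undecided}. For such a value, a \emph{candidate} is a compatible table with $z\sigma(v)\ge t-A$. Only candidates can be accepted, and every candidate has $|t-z\sigma(v)|\le A$. There may still be many of them.

The discreteness of $D$ matters most when the urn consists almost entirely of two types. Let $\nu=\nu(v)$ be the third largest of the four counts. Given an integer $L$, call $v$ \emph{exceptional} if $\nu<L$ and \emph{regular} otherwise.

\begin{prop}\label{p:exceptional}
Every table has $\sigma^2\ge c\nu$. For each $\theta$, at most $7L^2$ compatible tables are exceptional.
\end{prop}

The feasible region is essential here. Without it, each small value of $N_{01}$ could contribute of order $N$ exceptional tables. Our algorithm has three steps.
\begin{enumerate}
\item Include $\theta$ if $t_\theta<z\sigma_\theta-A$, and exclude it if $t_\theta>z\sigma_\theta+A$.
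\item For each undecided $\theta$, test all exceptional candidates.
\item For each undecided $\theta$, find the largest $P$-value among regular candidates on the frontier. Include $\theta$ if this step or Step 2 finds a $P$-value of at least $\alpha$.
\end{enumerate}
A \emph{run} is a maximal stretch of consecutive regular candidates along one edge. The following result justifies Step 3 and makes it short.

\begin{prop}\label{p:balance}
Let $p=1/2$ and $L=K$, where $K$ is a sufficiently large constant.
(a) If $v$ is a regular candidate off the frontier, then $P(v+e_0)>P(v)$.
(b) On each run, $P$ attains its maximum within $C$ steps of the table whose $S$ is nearest to $S^*$.
\end{prop}

\citet{acl} proved a monotonicity property of type (a) for equal arms. We derive (a) by a method that extends to unequal arms. Part (b) removes their search along the frontier.

\begin{theorem}\label{t:balance}
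With equal arms and fixed $\alpha$, the set $\mathcal C_\alpha$ can be computed exactly with $O(1)$ tests and $O(N)$ further arithmetic operations.
\end{theorem}

Two comments are in order. First, the output is exactly the Rigdon--Hudgens set for every $N$. The normal distribution only determines which tests can be skipped.

Second, at a fixed level, balanced complete randomization needs no more tests than \citet{zhang} uses for the other balanced designs. This does not contradict the $\Omega(\log N)$ lower bound in that paper, which is proved in an oracle model where information about the $P$-values comes only from accept-or-reject queries. Step 1 lies outside that model. The upper bounds of \citet{acl} and \citet{zhang} are uniform in $\alpha$, whereas our constant depends on it.

\section{Computation Without Balance}
\label{sec:unbalance}

With unequal arms a switch can lower the $P$-value, as Section~\ref{sec:illustration} shows. The algorithm nevertheless remains correct if we enlarge the exceptional set.

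\subsection{Fixed allocation ratios}

When $p$ is a fixed fraction, $D$ lies on a lattice of fixed span, and a logarithmic number of units of a third type is enough to suppress the irregularities. In this subsection the constants may also depend on $p$.

\begin{prop}\label{p:ratio}
Fix a rational $p\ne1/2$ and let $L=\lceil K\log N\rceil$, with $K$ sufficiently large.
(a) If $v$ is a regular candidate off the frontier, then $P(v+e_0)>P(v)$.
(b) Along each run, the successive differences of $P$ are positive up to some point and nonpositive afterwards. Either part may be empty.
\end{prop}

Step 3 can therefore be done by bisection.

\begin{theorem}\label{t:ratio}
For any fixed allocation ratio and fixed $\alpha$, the set $\mathcal C_\alpha$ can be computed exactly with $O(\log^2N)$ tests and $O(N)$ further arithmetic operations.
\end{theorem}

\subsection{General allocations}

In general the denominator of $p$ can be as large as $N$, and we make no claim about the shape of $P$ along the frontier. The effect of a switch can still be controlled.

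\begin{prop}\label{p:general}
Let $L=\lceil KN^{1/2}\rceil$, with $K$ sufficiently large. If $v$ is a regular candidate off the frontier, then $P(v+e_0)>P(v)$.
\end{prop}

\begin{theorem}\label{t:general}
Under Assumption~\ref{a:overlap}, the set $\mathcal C_\alpha$ can be computed exactly with $O(N)$ tests and $O(N)$ further arithmetic operations.
\end{theorem}

The reason for the threshold is a comparison of two terms. Through the variance, a switch raises the $P$-value by an amount of order $\sigma^{-2}$. Through discreteness, it changes the $P$-value by at most order $(\sigma\nu)^{-1}$. The first term dominates once $\nu$ is a large multiple of $\sigma$.

\section{Extreme Allocations and Monte Carlo Tests}
\label{sec:mc}

We now drop Assumption~\ref{a:overlap}, and label the arms so that $p\le1/2$. In practice $P(v)$ is often simulated. Put $U=S+\theta$, and represent $v$ by the list in which $Y_i(1)=1$ exactly when $i\le U$, and $Y_i(0)=1$ exactly when $i\le N_{11}$ or $U<i\le U+N_{01}$. Draw $M$ independent assignments once, apply them to every list, and let
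\[
\widehat P(v)=\frac{1+\#\{\text{draws with }|D|\ge t\}}{M+1}.
\]
Under the true table, the observed and simulated values of $D$ are exchangeable. Replacing $P$ by $\widehat P$ thus preserves coverage for every $M$. One such test takes of order $MN$ operations.

A \emph{sensitivity curve} is the collection of $P$-values obtained by fixing $(U,\theta)$ and varying $N_{01}$ over its compatible range.

\begin{theorem}\label{t:mc}
For every allocation and level, and with either $P$ or $\widehat P$, the endpoints of the interval can be found from at most $6(N+1)$ sensitivity curves. With $\widehat P$ this takes $O(MN^2)$ operations, the cost of $O(N)$ Monte Carlo tests, with an absolute constant.
\end{theorem}

The proof combines a one-unit comparison of the kind used by \citet{ld} with the reuse of draws introduced by \citet{acl}. It improves the general bound of the latter by a factor of $N$, and the algorithm has no constants to choose.

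\section{Illustration}
\label{sec:illustration}

The London underground data of \citet{rosenbaum}, also analyzed by \citet{dm}, have $(n_{11},n_{10},n_{01},n_{00})=(18,14,5,16)$, so $N=53$ and $n_+=23$. Take $\theta=5$. Then $S$ ranges from $13$ to $34$, and there are $323$ compatible tables, of which $22$ lie on the frontier. The least number of harmed units is $\max(0,18-S,S-23)$. Thus the data allow a table with no harmed unit only on the middle edge, $18\le S\le23$. The variance is largest at the corner $v=(23,5,0,25)$. This example shows the geometry only; we do not claim that $N=53$ is large enough for Proposition~\ref{p:general} to save any tests.

A smaller example shows that the frontier alone is not enough. Let the observed counts be $(1,1,2,2)$, so that $p=1/3$ and $\widehat\theta=0$. The tables $v=(1,2,1,2)$ and $v+e_0=(2,1,0,3)$ are both compatible and have $\theta=1$. Their scores, multiplied by three, are $(3,2,2,1,0,0)$ and $(3,3,2,0,0,0)$. In both cases $|D|\ge t$ unless the two treated entries sum to $3$. Hence $P(v)=11/15$ and $P(v+e_0)=9/15$. The switch raises the variance and lowers the $P$-value.

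\section{Discussion}
\label{sec:discussion}

At a fixed level, we have shown that the exact interval needs a bounded number of tests under balance, a polylogarithmic number under any fixed ratio, and a linear number under Assumption~\ref{a:overlap}. The constants $A$ and $K$ can be extracted from the proofs, but we have not evaluated them and expect them to be large. Theorems~\ref{t:balance}--\ref{t:general} should therefore be read as statements about complexity. For experiments of moderate size we recommend the algorithm of Theorem~\ref{t:mc}.

We do not know whether the rates in Theorems~\ref{t:ratio} and~\ref{t:general} are optimal, or whether Theorem~\ref{t:balance} has a version uniform in $\alpha$. Stratified experiments, where the known exact algorithms are exponential in the number of strata \citep{lss}, are a natural next case.

\section*{Appendix}

We begin with the theorems, taking the propositions as given.

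\begin{proof}[Proof of Theorems~\ref{t:balance}, \ref{t:ratio} and~\ref{t:general}]
Step 1 is correct by Proposition~\ref{p:screen}, and leaves $O(1)$ values of $\theta$. Fix one, and let $v$ maximize $P$ among its candidates. Suppose that $v$ is regular and off the frontier. Then $v+e_0$ is compatible by Proposition~\ref{p:region}, and is a candidate by \eqref{eq:var}. It has a larger $P$-value by Proposition~\ref{p:balance}(a), \ref{p:ratio}(a) or~\ref{p:general}, a contradiction. So Steps 2 and 3 find the maximum, and the algorithm returns $\mathcal C_\alpha$.

Step 2 uses at most $7L^2$ tests for each undecided $\theta$. In the three settings this is $O(1)$, $O(\log^2N)$ and $O(N)$.

On an edge the candidates form an interval, because $\sigma^2$ is concave. The tables in which two specified counts are both below $L$ also form an interval, and there are six pairs of counts. Each edge therefore has at most seven runs. A run needs $O(1)$ tests under Proposition~\ref{p:balance}(b), and $O(\log N)$ tests under Proposition~\ref{p:ratio}(b). For Theorem~\ref{t:general} we test the whole frontier, which has at most $N+1$ tables.

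Step 1 and the listing of the runs take $O(N)$ operations. The proof of Proposition~\ref{p:exceptional} lists the exceptional tables in $O(L^2)=O(N)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mc}]
Changing one $Y_i(0)$ changes $\theta$ by one and $D$ by at most $p|W_i-p|\le pq$. If this moves $\theta$ toward $\widehat\theta$ without passing it, then $t$ falls by $pq$. Every assignment with $|D|\ge t$ before the change then has the same property afterwards.

Fix $U$. The possible values of $\theta$ are those with $n_{01}\le U-\theta\le N-n_{00}$. If a compatible table has $S>n_{01}$, some treated unit has $Y_i(0)=1$. Setting this outcome to zero gives a compatible table with the same $U$ and effect $\theta+1$, and the lists representing the two tables differ in one $Y_i(0)$. Call a curve accepted if it contains a $P$-value of at least $\alpha$. For both $P$ and $\widehat P$ it follows that, among the possible $\theta\le\widehat\theta$, acceptance of the curve $(U,\theta)$ implies acceptance for all larger $\theta$.

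To find the least accepted $\theta\le\widehat\theta$, pass through the values of $U$, keeping the least value accepted so far as a record. For the current $U$, examine the largest possible $\theta\le\widehat\theta$ below the record. If it is accepted, update the record and repeat. If it is rejected or does not exist, go to the next $U$. There are at most $N+1$ acceptances and $N+1$ rejections. To find the greatest accepted $\theta\le\widehat\theta$, it suffices to examine the largest possible such $\theta$ for each $U$. This side therefore needs $3(N+1)$ curves. The side $\theta\ge\widehat\theta$ is handled in the same way by raising $Y_i(0)$ for a treated unit.

Finally, given the cumulative sums of $W_i-p$ for a draw, $D$ takes $O(1)$ operations for any list. A curve has at most $N+1$ tables, so it costs $O(MN)$.
\end{proof}

We turn to the propositions. The first three are direct.

\begin{proof}[Proof of Proposition~\ref{p:region}]
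The treated arm must contain $n_{11}$ units with $Y(1)=1$ and $S-n_{01}$ with $Y(0)=1$. The control arm must contain $S+\theta-n_{11}$ and $n_{01}$ such units. These numbers fit in the arms exactly under the stated inequalities. In each arm the overlap of the two sets can be chosen freely from a range of consecutive integers, and $N_{11}$ is the sum of the overlaps. Its largest value is
\[
\min(n_{11},S-n_{01})+\min(n_{01},S+\theta-n_{11})=\min(S,\,S+\theta,\,n_+,\,2S+\theta-n_+).
\]
Subtracting from $S$ gives \eqref{eq:frontier}. The last claim holds because every unit of type $11$, and no unit of type $00$, has observed outcome one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:screen}]
For sampling without replacement, \citet{hoglund} proved that, with an absolute constant $C_0$,
\[
\sup_x|\pr(D\le x\sigma)-\Phi(x)|\le
\frac{C_0\sum_i|r_i-\bar r|^3}{(pq)^{1/2}\{\sum_i(r_i-\bar r)^2\}^{3/2}} .
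\]
As $|r_i-\bar r|\le1$, we obtain $|P(v)-2\Phi(-t/\sigma)|\le2C_0/\sigma$. Let $A_0=2C_0/\phi(z+1)$ and $A=A_0\max(z,2\alpha^{-1/2})$. Suppose $\sigma\ge A_0$. If $t>z\sigma+A_0$, then $2\Phi(-t/\sigma)\le\alpha-4C_0/\sigma$. If $0\le t\le z\sigma-A_0$, then $2\Phi(-t/\sigma)\ge\alpha+4C_0/\sigma$. Both implications follow. If instead $\sigma<A_0$, then $t\le z\sigma-A$ is impossible, while $t>A$ gives $P(v)\le2\sigma^2/t^2<\alpha$ by Chebyshev's inequality.

Let $\theta$ and $\theta'$ be possible effects with $|\theta-\theta'|=k$. Start from compatible potential outcomes attaining $\sigma_\theta$. Changing the unobserved outcomes of $k$ suitable units gives effect $\theta'$, and moves the score vector by at most $k^{1/2}$ in Euclidean norm. By symmetry, $|\sigma_\theta-\sigma_{\theta'}|\le k^{1/2}/2$. If both values are undecided and on the same side of $\widehat\theta$, then $pqk\le2A+zk^{1/2}/2$. Hence $k\le C$.
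\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exceptional}]
Inspection of the scores shows the following.
\begin{equation}\label{eq:three}
\text{Among any three types, two scores differ by $p$ and two differ by $q$.}
\end{equation}
Applied to the three largest types, this gives $\sum_i(r_i-\bar r)^2\ge\nu p^2/2$.

An exceptional table has two counts below $L$. For five of the six pairs of types, these counts together with $N$ and $\theta$ determine the table, which gives at most $5L^2$ tables. For the pair $\{10,01\}$, the count $N_{01}$ determines $N_{10}$, and Proposition~\ref{p:region} leaves at most $2L$ values of $N_{11}$. This gives at most $2L^2$ more.
\end{proof}

The remaining propositions need three lemmas. Fix an undecided $\theta$ and a regular candidate $v$, to which $\sigma$, $\bar r$ and $\nu$ refer. By Proposition~\ref{p:exceptional}, taking $K$ large makes $\sigma$, and hence $N\ge\sigma^2$, as large as we wish. The constants below do not depend on $K$. Let $e$ be $e_0$ or an edge direction, and let $v'$ be any of $v$, $v+e$, $v-e$ with nonnegative counts. All these tables have the same $\theta$ and $t$. Put
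\[
\beta=\sum_je_jr_j,\qquad\gamma=\sum_je_j(r_j-\bar r)^2 .
\]
For the switch, $\beta=0$ and $\gamma=2pq$. For an edge, $\beta=1$ and $\gamma=2(r^*-\bar r)=2(S^*-S)/N$.

Let $h$ be the denominator of $p$ in lowest terms. Then $D$ lies in $\Lambda=-pq\theta+h^{-1}\mathbb Z$. Choose $t_-$ and $t_+$ midway between points of $\Lambda$ so that, on $\Lambda$, $|d|<t$ is equivalent to $t_-<d<t_+$. Write $t_\pm=m\pm\bar t$. Then $|m|$ and $|\bar t-t|$ are at most $1/(2h)$. If $p=1/2$, then $\Lambda$ is symmetric and $m=0$. Fourier inversion gives
\[
1-P(v')=\frac1{2\pi}\int_{-\pi h}^{\pi h}H(\xi)E_{v'}e^{\i\xi D}\d\xi,\qquad
H(\xi)=\frac1h\sum_{d\in\Lambda,\,|d|<t}e^{-\i\xi d}=\frac{e^{-\i\xi m}\sin(\bar t\xi)}{h\sin\{\xi/(2h)\}},
\]
and $|H(\xi)|\le\min(2\bar t,\pi/|\xi|)$ on this range.

The urn draw consists of independent Bernoulli assignments conditioned on their sum. As in \citet{er}, it follows that
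\begin{equation}\label{eq:er}
E_{v'}e^{\i\xi D}=\frac1\kappa\int_{-\pi}^{\pi}G_{v'}\d\zeta,\qquad
G_{v'}=\prod_jg(\psi_j)^{N'_j},\qquad\psi_j=\zeta+\xi(r_j-\bar r),
\end{equation}
where $N_j'$ are the counts of $v'$ and $g(x)=qe^{-\i px}+pe^{\i qx}$. By Stirling's formula,
\[
\kappa=2\pi\,\pr\{\text{Bin}(N,p)=N_1\}=\{2\pi/(Npq)\}^{1/2}\{1+O(N^{-1})\}.
\]
With $\|x\|$ the distance from $x$ to $2\pi\mathbb Z$, we have $|g(x)|\le\exp(-c\|x\|^2)$. Choose a small $\epsilon>0$ such that $|\log g(x)+pqx^2/2|\le C|x|^3\le pqx^2/4$ for $|x|\le3\epsilon$.

Let $\chi$ be a fixed smooth even function with values in $[0,1]$, equal to one for $|\xi|\le\epsilon/2$ and to zero for $|\xi|\ge\epsilon$. Split the $P$-value as $P(v')=Q(v')-J(v')$, where
\[
Q(v')=1-\frac1{2\pi}\int\chi H\,E_{v'}e^{\i\xi D}\d\xi,\qquad
J(v')=\frac1{2\pi}\int_{-\pi h}^{\pi h}(1-\chi)H\,E_{v'}e^{\i\xi D}\d\xi .
\]
Finally, let $\bar z=\bar t/\sigma$ and $\rho=pq\bar z\phi(\bar z)$. Since $v$ is a candidate, $\bar z=z+O(\sigma^{-1})$, and so $c\le\rho\le C$.

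The first lemma uses the standard technique for finite population Edgeworth expansions \citep[e.g.,][]{robinson}. We apply it to differences between neighboring tables.

\begin{lemma}\label{l:smooth}
We have
\begin{equation}\label{eq:first}
Q(v+e)-Q(v)=\rho\gamma\sigma^{-2}+O(\sigma^{-3}),
\end{equation}
and the error is $O(\sigma^{-4})$ if $p=1/2$. For an edge direction,
\begin{equation}\label{eq:second}
Q(v+e)-2Q(v)+Q(v-e)=-\frac{2\rho}{N\sigma^2}+O(\gamma^2\sigma^{-4}+\sigma^{-5}).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:er} in $Q$. If $|\xi|\le\epsilon$ and $2\epsilon<|\zeta|\le\pi$, then every $\|\psi_j\|\ge\epsilon$, so this region contributes $O(Ne^{-cN})$. On the remaining rectangle put $x=\sigma\xi$, $y=(Npq)^{1/2}\zeta$ and $R=1+|x|+|y|$. Then $pq\sum_jN_j\psi_j^2=x^2+y^2$ and $|\psi_j|\le R/\sigma$. Consequently $|G_v|\le e^{-(x^2+y^2)/4}$, and
\begin{align}
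G_v&=e^{-(x^2+y^2)/2}+O(\sigma^{-1}R^3e^{-(x^2+y^2)/4}),\label{eq:G}\\
\chi H/\sigma&=2\sin(\bar zx)/x+O(\sigma^{-1}R),\label{eq:H}\\
\lambda:=\sum_je_j\log g(\psi_j)&=-pq(\beta\zeta\xi+\gamma\xi^2/2)+O(\sigma^{-3}R^3).\label{eq:lambda}
\end{align}
The last line uses $\sum_je_j=0$. Also $\lambda$ is bounded, $\lambda=O(\sigma^{-2}R^2)$, and $G_{v\pm e}=G_ve^{\pm\lambda}$. The change of variables gives
\[
(2\pi\kappa)^{-1}\d\zeta\d\xi=(2\pi)^{-3/2}\{1+O(N^{-1})\}\,\sigma^{-1}\d x\d y .
\]
Each error is a polynomial in $R$ times a Gaussian factor and so is integrable. Extending the main terms from the rectangle to the plane costs $O(e^{-c\sigma^2})$. We use the identity
\[
(2\pi)^{-1}\int x\sin(\bar zx)e^{-x^2/2}\d x=\bar z\phi(\bar z).
\]

For the first difference, the integrand is multiplied by $e^\lambda-1=\lambda+O(\sigma^{-4}R^4)$. The term in $\zeta\xi$ is odd in $y$ and integrates to zero. The term in $\xi^2$ contributes $-\rho\gamma\sigma^{-2}$ to $1-Q$. This proves \eqref{eq:first}. If $p=1/2$, then $g(x)=\cos(x/2)$ is even and $m=0$. Each error in \eqref{eq:G}--\eqref{eq:lambda} then gains a factor $R/\sigma$, which gives the stronger bound.

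For the second difference the multiplier is
\[
e^\lambda+e^{-\lambda}-2=p^2q^2(\zeta\xi+\gamma\xi^2/2)^2+O(\sigma^{-5}R^8).
\]
The term $p^2q^2\zeta^2\xi^2=pqx^2y^2/(N\sigma^2)$ contributes $2\rho/(N\sigma^2)$ to $1-Q$. The cross term is odd in $y$, and the last term contributes $O(\gamma^2\sigma^{-4})$. This proves \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{l:lattice}
For $K$ sufficiently large:
(i) in the setting of Proposition~\ref{p:balance}, $J(v')=O(\sigma^{-4})$;
(ii) in that of Proposition~\ref{p:ratio}, $J(v')=O(N^{-3})$;
(iii) in that of Proposition~\ref{p:general}, $J(v+e_0)-J(v)=O\{(\sigma\nu)^{-1}\}$.
\end{lemma}

\begin{proof}
In (i) and (ii), $h$ is fixed and $H$ is bounded on $\epsilon/2\le|\xi|\le\pi h$. It suffices to bound \eqref{eq:er} on this set.

(i) Here $h=2$, and types $10$ and $01$ merge into a middle class with argument $\psi_*$. We have $\psi_{11}-\psi_*=\psi_*-\psi_{00}=\xi/2$. Under $v'$ the largest of the three classes has at least $N/3$ units. The second largest has at least $c\sigma^2$, because $\sigma^2$ is at most the number of units of $v$ outside any one class. The middle class has at least $\nu-2\ge4$ units.

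Set aside the square root of the factor of $|G_{v'}|$ that belongs to the largest class. Its integral over $\zeta$ is $O(N^{-1/2})=O(\kappa)$. We show that the rest of the product is $O(\sigma^{-4})$.

If the middle class is one of the two largest, the arguments of these two differ by $\xi/2$, and $\|\xi/2\|\ge\epsilon/4$. The rest is then $O(e^{-c\sigma^2})$. Otherwise let $\omega=\|\psi_{11}\|+\|\psi_{00}\|$. We claim that $|\cos(\psi_*/2)|\le C\omega$. This is clear if $\omega\ge\epsilon/2$. If $\omega<\epsilon/2$, then $\|\xi\|\le\omega$ forces $|\xi|\ge2\pi-\omega$, so $\psi_*$ is within $3\omega/2$ of an odd multiple of $\pi$, and the claim follows. The rest is therefore at most $C\omega^4e^{-c\sigma^2\omega^2}\le C\sigma^{-4}$.

(ii) The continuous function $\max(\|p\xi\|,\|q\xi\|)$ vanishes only on $2\pi h\mathbb Z$, so it is at least $c$ on our set. By \eqref{eq:three}, one of the three largest types has $\|\psi_j\|\ge c/2$. Thus $J(v')=O(N^{1/2}e^{-c\nu})$, which is $O(N^{-3})$ for large $K$.

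(iii) Let $\check\chi(x)=(2\pi)^{-1}\int\chi(\xi)e^{\i\xi x}\d\xi$. Then $J(v')=E_{v'}f(D)$, where for $d\in\Lambda$
\[
f(d)=1(t_-<d<t_+)-h^{-1}\sum_{d'\in\Lambda\cap(t_-,t_+)}\check\chi(d-d').
\]
Poisson summation gives $h^{-1}\sum_{d'\in\Lambda}\check\chi(d-d')=1$, and $|\check\chi(x)|\le C(1+|x|)^{-3}$. Hence, uniformly in $h$,
\begin{equation}\label{eq:envelope}
|f(d)|\le C(1+|d-t_-|)^{-2}+C(1+|d-t_+|)^{-2}.
\end{equation}

Call a pair of units \emph{split} if exactly one of them is treated. The switch changes the scores of one pair from $\{p,q\}$ to $\{0,1\}$, and affects $D$ only if that pair is split. Let $D^\circ$ be $D$ minus the treated scores in this pair, and write $\Delta_af(x)=f(x+a)-f(x)$. Then
\begin{equation}\label{eq:switch}
J(v+e_0)-J(v)=\tfrac12E\{1(\text{the pair is split})\,\Delta_p\Delta_qf(D^\circ)\}.
\end{equation}

We next use the standard device of extracting fair coins from the design. Let $l$ be the largest type, let $j$ maximize $N_j(r_j-r_l)^2$, and put $\delta=|r_j-r_l|\le1$. Since $\sigma^2\le pq\sum_kN_k(r_k-r_l)^2$, we have $N_j\delta^2\ge\sigma^2\ge c\nu$. Among the units outside the switched pair, fix three families of disjoint pairs:
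\begin{itemize}
\item $\lfloor\nu/8\rfloor$ pairs whose scores differ by $p$;
\item $\lfloor\nu/8\rfloor$ pairs whose scores differ by $q$;
\item $\lfloor N_j/4\rfloor$ pairs of types $j$ and $l$.
\end{itemize}
By \eqref{eq:three} the first two families can be taken from the three largest types, and at most half of any type is used.

Under independent assignment, each pair is split with probability $2pq$, independently. Conditioning on the number treated multiplies probabilities by at most $CN^{1/2}$. By Hoeffding's inequality, a fraction at least $pq$ of every family is therefore split, except with probability $O(N^{1/2}e^{-c\nu})$. As $\nu\ge N^{1/2}$ and $f$ is bounded, the exception contributes $O\{(\sigma\nu)^{-1}\}$ to \eqref{eq:switch}.

Outside the exception, condition on the whole assignment apart from which member is treated in each split pair of the three families. Then $D^\circ=x_0+pX_1+qX_2+\delta X_3$. Here $x_0$ is fixed and the $X_k$ are independent binomials with success probability $1/2$ and sizes at least $c\nu$, $c\nu$ and $cN_j$. The mass function of such a binomial of size $n$ has maximum $O(n^{-1/2})$. By unimodality, the sum of its absolute first differences is also $O(n^{-1/2})$. Summing by parts in $X_1$ and $X_2$, and then using \eqref{eq:envelope}, we find
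\[
|E\Delta_p\Delta_qf(D^\circ)|\le\frac C\nu\sup_{x\in\Lambda}E|f(x+\delta X_3)|
\le\frac{C}{\nu N_j^{1/2}}\sup_{x\in\Lambda}\sum_{k\in\mathbb Z}|f(x+\delta k)|
\le\frac{C}{\nu N_j^{1/2}\delta}\le\frac{C}{\nu\sigma}.\qedhere
\]
\end{proof}

The last lemma treats the middle edge under balance. It is an exact inequality, valid for all $N$.

\begin{lemma}\label{l:middle}
Let $p=1/2$ and fix $N_{10}$ and $N_{01}$. Write $P(a,b)$ for the $P$-value when $N_{11}=a$ and $N_{00}=b$. Then $P(a,b)=P(b,a)$, and $P(a+2,b-2)\le P(a,b)$ whenever $a\ge b\ge2$.
\end{lemma}

\begin{proof}
Let $\varepsilon_i=2W_i-1$, and call the $k=N_{10}+N_{01}$ units of types $10$ and $01$ neutral. Then $T=4D$ is the sum of $\varepsilon_i$ over type $11$ minus the sum over type $00$. Its distribution is symmetric, and exchanging $a$ and $b$ changes only its sign. Both $T$ and $s=4t=|2(n_{11}-n_{01})-\theta|$ have the parity of $k$. The case $s=0$ is trivial, so let $s\ge1$, in which case $P=2\pr(T\ge s)$.

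Consider first any counts $a\ge b$ with an even number $k\ge2$ of neutral units. For a neutral unit $i$, let $\mu_{a,b}(u)=E\{\varepsilon_i1(T=u)\}$. We claim that $\mu_{a,b}(u)\le0$ for even $u\ge0$. Let $\Gamma_n(x)$ be the number of sign vectors of length $n$ with sum $x$. Grouping the assignments in which the neutral signs sum to $\pm2y$ gives
\[
k\binom{N}{N/2}\mu_{a,b}(u)=\sum_{y\ge1}2y\,\Gamma_k(2y)
\left\{\Gamma_a(\tfrac u2-y)\Gamma_b(\tfrac u2+y)-\Gamma_a(\tfrac u2+y)\Gamma_b(\tfrac u2-y)\right\}.
\]
Now $a$ and $b$ have the same parity, $\Gamma_n$ is even, and $|u/2-y|\le u/2+y$. For $0\le x\le n$ of the parity of $n$, the ratio $\Gamma_n(x+2)/\Gamma_n(x)=(n-x)/(n+x+2)$ increases with $n$. Every term in braces is thus nonpositive, which proves the claim.

Return to the given table. If $k$ is odd, make one unit $i$ of type $00$ neutral and call the new statistic $T^\circ$. The statistics for $(a+1,b-1)$ and $(a,b)$ are $T^\circ+\varepsilon_i$ and $T^\circ-\varepsilon_i$. Therefore
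\[
P(a+1,b-1)-P(a,b)=2\mu_{a,b-1}(s-1)\le0,
\]
and we apply this twice. If $k$ is even, then $s\ge2$, and we make two units $i,i'$ of type $00$ neutral. The statistics for $(a+2,b-2)$ and $(a,b)$ are $T^\circ\pm(\varepsilon_i+\varepsilon_{i'})$. Therefore
\[
P(a+2,b-2)-P(a,b)=2\mu_{a,b-2}(s-2)+2\mu_{a,b-2}(s)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:balance}]
By Lemmas~\ref{l:smooth} and~\ref{l:lattice}(i),
\[
P(v+e)-P(v)=\rho\gamma\sigma^{-2}+O(\sigma^{-4}).
\]
For the switch $\gamma=1/2$, which proves (a).

On the left and right edges, the difference has the sign of $\gamma$ unless $|\gamma|\le C\sigma^{-2}$. In that case, since $\sigma$ is large, $\bar r$ is within $1/8$ of $r^*\in\{1/4,3/4\}$. All scores are then at least $1/8$ from $\bar r$, so $\sigma^2\ge cN$ and $|S-S^*|=N|\gamma|/2\le C$. Thus $P$ increases along the run for $S<S^*-C$ and decreases for $S>S^*+C$, which proves (b) on these edges.

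On the middle edge, $N_{11}-N_{00}=2(S-S^*)$. By Lemma~\ref{l:middle}, a table more than two steps from the one nearest $S^*$ can be moved two steps toward it without lowering $P$. This proves (b) there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ratio}]
Since $N^{-3}\le\sigma^{-5}$, Lemma~\ref{l:lattice}(ii) shows that \eqref{eq:first} and \eqref{eq:second} hold with $P$ in place of $Q$. Taking $\gamma=2pq$ proves (a).

For (b), note that $r^*$ differs from all four scores. Indeed, $1/4\le r^*\le3/4$ and $p\ne1/2$, while $1/2\pm pq\in\{p,q\}$ would require $p^2=1/2$ or $q^2=1/2$, which is impossible for rational $p$. Hence $\sigma^2\ge cN$ whenever $|\gamma|=2|r^*-\bar r|$ is below a sufficiently small constant.

Let $d(S)=P(v+e)-P(v)$. By \eqref{eq:first}, $d(S)$ has the sign of $\gamma$ unless $|\gamma|\le C/\sigma$. In that case $\sigma^2\ge cN$, so $S$ belongs to the interval $I=\{S:|\gamma|\le C'N^{-1/2}\}$ for a suitable constant $C'$. Thus $d(S)>0$ to the left of $I$ and $d(S)<0$ to its right. Within $I$ we have $cN\le\sigma^2\le N$, because $N$ is large. So \eqref{eq:second} gives, at interior points of the run,
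\[
d(S)-d(S-1)\le-cN^{-2}+O(N^{-5/2})<0 .
\]
It follows that $d(S)>0$ implies $d(S-1)>0$ throughout the run, which is (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:general}]
We have $\nu\ge KN^{1/2}\ge K\sigma$. Lemmas~\ref{l:smooth} and~\ref{l:lattice}(iii) give
\[
P(v+e_0)-P(v)\ge\sigma^{-2}\left(2pq\rho-C\sigma^{-1}-CK^{-1}\right).
\]
Since $\rho\ge c$ and $\sigma^2\ge cK$, the right side is positive for large $K$.
\end{proof}

\end{document}
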